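\documentclass[11pt]{article}
\usepackage{times,amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{\bf A short proof of the uniqueness of bound states\\
to the logarithmic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Sun and Zou proved that the problem
\[
\Delta u+u\log u^2=0,\qquad u\in H^1(\R^n),\qquad n\ge2,
\]
has, up to sign, exactly one radial solution with any given number of nodes,
and they classified the solutions of the radial initial value problem. We give
a short, self-contained proof of both results, including existence and the decay
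rates. When the Pr\"ufer angle is taken as the independent variable, the radius
and one weighted energy solve an order-preserving planar system. This follows
from a single sum-of-squares identity, valid in all dimensions. Neither the
linearized equation nor an induction over nodal intervals is needed.
\end{abstract}

\section{Introduction}

We consider radial solutions of
\begin{equation}\label{pde}
\Delta u+u\log u^2=0,\qquad u\in H^1(\R^n),\qquad n\ge 2.
\end{equation}
The positive ones are called \emph{ground states} and the sign-changing ones
\emph{bound states}. They describe standing waves in the nonlinear wave
mechanics of Bia{\l}ynicki-Birula and Mycielski \cite{BM}, who found the
explicit ground state
\[
u_0(r)=e^{(n-r^2)/2},\qquad r=|x|,
\]
known as the Gausson. Its uniqueness is due to d'Avenia, Montefusco and
Squassina \cite{AMS} for $n\ge3$, by way of \cite{ST}, and to Troy \cite{Troy}
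for $2\le n\le 9$. Shuai \cite{Shuai} constructed bound states with any
prescribed number of zeros. Up to sign, all these functions solve
\begin{equation}\label{ivp}
u''+\frac{n-1}{r}u'+u\log u^2=0,\qquad u(0)=\alpha>0,\quad u'(0)=0 .
\end{equation}

Troy \cite{Troy} asked whether the number of zeros determines the bound state.
His question is the logarithmic case of a conjecture of Berestycki and Lions
\cite{BL} about $\Delta u+f(u)=0$. A criterion of Cort\'azar, Garc\'ia-Huidobro
and Yarur \cite{CGY} answers it for $n=2$. For $f(u)=-u+|u|^{\gamma-1}u$, where
uniqueness of the ground state goes back to Coffman \cite{Coffman} and Kwong
\cite{Kwong}, the conjecture was proved by Tang \cite{Tang} for $n\ge3$; see
Zhang and Zhang \cite{ZZ} for $n=2$ and for sublinear equations. By adapting
Tang's method, Liu, Sun and Zou \cite{LSZ} settled Troy's question in every
dimension. The purpose of this paper is to give a simpler proof of their two
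theorems.

\begin{theorem}[\cite{LSZ}]\label{thm1}
For all integers $n\ge2$ and $k\ge1$, problem \eqref{pde} has a bound state with
exactly $k$ zeros in $r>0$. It is unique up to translations and a change of
sign.
\end{theorem}

The second theorem contains the first and describes every solution of
\eqref{ivp}. We say that $u$ \emph{decays} if $u(r)\to0$ as $r\to\infty$, and
that $u$ \emph{oscillates about} $c$ if $u-c$ changes sign at arbitrarily large
radii.

\begin{theorem}[\cite{LSZ}]\label{thm2}
Let $n\ge2$. There are numbers $e^{n/2}=\alpha_0<\alpha_1<\cdots$, tending to
infinity, with the following properties. Here $u$ is the solution of
\eqref{ivp}, and $u_k$ is the solution with $\alpha=\alpha_k$.
\begin{itemize}
\item[(i)] The only positive decaying solution is the Gausson $u_0$.
\item[(ii)] For $k\ge1$, $u_k$ is the one and only decaying solution with
exactly $k$ zeros $z_1<\dots<z_k$. These zeros are simple. Each of the intervals
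$(z_i,z_{i+1})$ and $(z_k,\infty)$ contains exactly one critical point of $u_k$.
One has $|u_k|>e^{1/2}$ at all critical points, and $|u_k|$ is strictly
decreasing after the last one. As $r\to\infty$,
\begin{equation}\label{asym1}
\frac{u_k'}{u_k\sqrt{|\log u_k^2|}}\to-1,\qquad \frac{u_k'}{ru_k}\to-1,
\end{equation}
and, for each $\epsilon\in(0,\frac12)$,
\begin{equation}\label{asym2}
|u_k|+r^{-1}|u_k'|=O\big(e^{-(\frac12-\epsilon)r^2}\big).
\end{equation}
\item[(iii)] For $\alpha=1$ the solution is constant. For every other
$\alpha<\alpha_0$ it satisfies $\inf u>0$ and oscillates about $1$.
\item[(iv)] For $k\ge0$ and $\alpha_k<\alpha<\alpha_{k+1}$, the solution has
exactly $k+1$ zeros and then oscillates about $1$ or $-1$.
\end{itemize}
\end{theorem}

The proof in \cite{LSZ} counts the zeros of $\partial u/\partial\alpha$. To do
so it carries the signs of Tang's auxiliary functions from one critical point of
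$u$ to the next. It needs a separate integral estimate for $n=3$, and it quotes
\cite{CGY} for $n=2$ and \cite{Shuai} for existence. Yang and Zhou \cite{YZ}
have since streamlined Tang's scheme and made it uniform in the dimension. They
keep the induction and the auxiliary functions, and their hypotheses at $u=0$
exclude $u\log u^2$.

Our argument compares two solutions directly, at points where their Pr\"ufer
angles agree. The angle $\theta$ is defined by $\tan\theta=-u'/u$, and the
quantities compared are the radius $r$ and
\[
G=r^{n+1}\big(u'^2-uu''-u^2\big).
\]
Up to the last zero of $u$ we have $G>0$, and so $\theta$ increases. The main
point is that \emph{the solution with the larger initial value reaches each angle
at a smaller radius and with a larger value of $G$}. This is clear for small
angles, and it persists because of the identity \eqref{sos}. Hence the number of
zeros is monotone in $\alpha$. Two bound states with the same number of zeros
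would be ordered in this way up to infinity, which their asymptotics forbid.

Several ingredients come from earlier work. Comparing solutions at equal
\emph{height} is the separation technique of Peletier and Serrin \cite{PS},
applied to nodal solutions in \cite{CGY}. For the Pr\"ufer angle and the
Pohozaev identity in the study of nodal solutions of weighted Lane--Emden
equations, see Yanagida \cite{Yan}. The comparison principle for monotone
systems is Kamke's \cite{Kamke}. Troy \cite{Troy} used Riccati equations to
compare a solution with the Gausson. The condition $G>0$ means
$(-\log|u|)''>1$. For positive solutions in bounded convex domains, Ji, Shuai
and Yang \cite{JSY} proved the corresponding inequality $D^2(-\log u)>I$,
building on \cite{GMS}; they also use a Cartesian form of the system
\eqref{lin} below. The oscillation argument is that of \cite{BLP}, and the
existence argument follows McLeod, Troy and Weissler \cite{MTW}. What appears to
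be new is the monotone system for $(r,G)$, which replaces the whole induction.

Section \ref{sec2} contains the facts about a single solution. Section
\ref{sec3} contains the comparison of two solutions and the proofs of the
theorems.

\section{Preliminaries}\label{sec2}

We write
\[
m=n-1\ge1,\qquad \alpha_0=e^{n/2},\qquad f(u)=u\log u^2,\qquad
F(u)=\tfrac12u^2(\log u^2-1),
\]
with $f(0)=F(0)=0$. Then $F\in C^1(\R)$, $F'=f$ and $F\ge-\frac12$. Also,
$F(u)>0$ exactly when $|u|>e^{1/2}$.

\subsection{Basic properties}

Near $r=0$, problem \eqref{ivp} is solved by the usual contraction argument,
since $f$ is smooth near $\alpha$. On bounded sets $f$ has modulus of continuity
$O(t\log(1/t))$, so Osgood's uniqueness theorem applies for $r>0$; see
\cite{Hartman}. Thus the solution is unique, its zeros are simple, and $(u,u')$
depends continuously on $\alpha$, locally uniformly in $r$. The energy
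$E=\frac12u'^2+F(u)$ satisfies $E'=-mu'^2/r\le0$. Hence $u$ is global and
bounded, and
\begin{equation}\label{lip}
|u'|\le L(\alpha):=\sqrt{2F(\alpha)+1}.
\end{equation}

\begin{lemma}\label{osc}
Suppose that $\alpha\ne1$, that $u$ has finitely many zeros, and that $u$ does
not decay. Then $u$ oscillates about $1$ or $-1$, $E(r)<0$ for large $r$, and
$\liminf_{r\to\infty}|u|>0$.
\end{lemma}

\begin{proof}
After a change of sign, $u>0$ for large $r$. Suppose that $u$ does not oscillate
about $1$. Then $(r^mu')'=-r^mf(u)$ is eventually of one sign, so $u$ is
eventually monotone and has a limit $c>0$. Since $u'/r\to-f(c)/n$, \eqref{lip}
forces $c=1$. Now $y=r^{m/2}(u-1)$ is a nontrivial solution of
\[
y''+\Big(\frac{f(u)}{u-1}-\frac{m(m-2)}{4r^2}\Big)y=0,
\]
whose coefficient tends to $f'(1)=2$. By Sturm's theorem $y$ oscillates about
$0$, a contradiction. So $u$ oscillates about $1$, and it has a local minimum
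with value in $(0,1)$. There $E=-\delta<0$, and from that point on
$F(u)\le E\le-\delta$.
\end{proof}

\subsection{A function of Pohozaev type}

Where $u\ne0$, put $p=-u'/u$ and $q=p'$. The Gausson has $p=r$ and $q=1$.
Equation \eqref{ivp} and its derivative become
\begin{align}
q&=p^2-\frac mr\,p+\log u^2,\label{ric}\\
q'&=2p(q-1)-\frac{mq}{r}+\frac{mp}{r^2}.\label{dq}
\end{align}
Since $u''(0)=-f(\alpha)/n$,
\begin{equation}\label{origin}
\lim_{r\to0}\frac pr=\lim_{r\to0}q=\kappa:=\frac{\log\alpha^2}{n},
\end{equation}
and $\kappa-1$ has the sign of $\alpha-\alpha_0$. Define $H\in C^1(0,\infty)$ by
\begin{equation}\label{H}
H=r^m\big(u'^2+2F(u)\big)+mr^{m-1}uu'.
\end{equation}
Then $H>0$ at the zeros of $u$, and $H=r^mu^2(q-1)$ elsewhere. The function $G$
of the introduction is $r^2H$. From \eqref{dq}, and by continuity at the zeros
of $u$,
\begin{equation}\label{dH}
H'=-mr^{m-2}u(u'+ru).
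\end{equation}
On each interval where $u\neq0$, the functions $H$ and $\sigma=p-r$ therefore
solve the linear system
\begin{equation}\label{lin}
\sigma'=\frac{H}{r^mu^2},\qquad H'=mr^{m-2}u^2\sigma .
\end{equation}

\begin{lemma}\label{trap}
Let $\alpha\ne\alpha_0$, $s>0$ and $u(s)\ne0$.
\begin{itemize}
\item[(i)] If $H(s)\le0$ and $\sigma(s)\le0$, then $u$ has no zero in
$[s,\infty)$ and does not decay.
\item[(ii)] If $H(s)\ge0$ and $\sigma(s)\ge0$, then $u$ has a zero in
$(s,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $H$ and $\sigma$ vanished at the same point, \eqref{lin} would give $p=r$ on a
whole nodal interval. As $|p|\to\infty$ at a zero of $u$, this interval would be
$(0,\infty)$, and then $\alpha=\alpha_0$ by \eqref{origin}. Hence
\[
(H\sigma)'=\frac{H^2}{r^mu^2}+mr^{m-2}u^2\sigma^2>0 .
\]
So for $r>s$, as long as $u\ne0$, both $H$ and $\sigma$ are negative and
decreasing in case (i), and both are positive and increasing in case (ii).

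(i) There is no further zero, because $H>0$ at zeros. Suppose that $u$ decays.
For large $r$ we have $\Delta|u|\ge|u|$ and $\Delta e^{-r}\le e^{-r}$, so
$|u|\le Ce^{-r}$ by the maximum principle. Completing the square in \eqref{H}
gives
\[
H\ge r^m\Big(2F(u)-\frac{m^2u^2}{4r^2}\Big)\to0 .
\]
This is impossible, since $H$ is negative and decreasing.

(ii) Suppose that there is no further zero. Then $p>r$ on $(s,\infty)$, so $|u|$
decreases there and $|u|\le Ce^{-r^2/2}$. For large $r$ both $F(u)$ and $uu'$ are
negative, whence $r^mu'^2\ge H\ge c^2$ for some $c>0$. This gives
$|u(r)|\ge\int_r^{r+1}|u'|\ge c(r+1)^{-m/2}$, a contradiction.
\end{proof}

For $\alpha>\alpha_0$, \eqref{origin} shows that $H>0$ for small $r$. Let
$R=R(\alpha)$ be the first positive zero of $H$, with $R=\infty$ if there is
none. By \eqref{H},
\begin{equation}\label{crit}
|u|>e^{1/2}\quad\text{at every critical point of $u$ in }(0,R).
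\end{equation}
We also use $K=H+\frac m2r^{m-2}u^2$, an energy for $r^{m/2}u$ in the spirit of
\cite{KL}. It is positive on $(0,R)$, and \eqref{dH} gives
\[
K'=-mr^{m-1}\Big(1-\frac{m-2}{2r^2}\Big)u^2\le-\frac{u^2}2\qquad(r\ge n).
\]
Together with \eqref{lip}, this yields
\begin{equation}\label{tail}
\int_s^R|(u^3)'|\,dr\le3L(\alpha)\int_s^Ru^2\,dr\le 6L(\alpha)K(s)
\qquad(n\le s<R).
\end{equation}

\begin{lemma}\label{dich}
Let $\alpha>\alpha_0$. Then $u$ has finitely many zeros, and they all lie in
$(0,R)$. It decays if and only if $R=\infty$.
\end{lemma}

\begin{proof}
If $R<\infty$, then $H(R)=0$ and $H'(R)\le0$. Hence $u(R)\ne0$ and
$\sigma(R)\le0$, and Lemma \ref{trap}(i) applies with $s=R$. If $R=\infty$, then
\eqref{tail} shows that $u$ has a limit at infinity and is square integrable, so
$u$ decays. By \eqref{crit} its critical points form a bounded set, and by
Rolle's theorem so do its zeros. In both cases the zeros are simple and form a
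bounded set, so there are finitely many.
\end{proof}

\subsection{The behavior at infinity}

\begin{lemma}\label{decay}
If $\alpha>\alpha_0$ and $u$ decays, then $p<r$ for large $r$, and as
$r\to\infty$,
\[
p=r+O(1),\qquad \log u^2=-r^2+O(r),\qquad q\to1 .
\]
In particular, $u$ satisfies \eqref{asym1} and \eqref{asym2}.
\end{lemma}

\begin{proof}
By Lemma \ref{dich}, $H>0$ everywhere and $u\ne0$ for large $r$. For such $r$,
$\sigma$ is increasing by \eqref{lin} and negative by Lemma \ref{trap}(ii). So
$\sigma$ has a finite limit. This is the first estimate, and
$(\log u^2)'=-2p$ gives the second. The function $q-1=\sigma'$ is positive and
integrable near infinity, and by \eqref{dq},
\[
q'=\Big(2p-\frac mr\Big)(q-1)+\frac{m\sigma}{r^2}\ge-1
\]
for large $r$. Hence $\frac12(q(r)-1)^2\le\int_r^\infty(q-1)\to0$.
\end{proof}

\section{Proof of the main results}\label{sec3}

Let $\cN(\alpha)$ be the number of zeros of the solution of \eqref{ivp}.

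\subsection{The ground state}

\begin{proposition}\label{ground}
If $\alpha<\alpha_0$, then $u$ is positive and does not decay. If
$\alpha>\alpha_0$, then $\cN(\alpha)\ge1$.
\end{proposition}

\begin{proof}
For small $s>0$, both $H(s)$ and $\sigma(s)$ have the sign of $\alpha-\alpha_0$,
by \eqref{origin}. Apply Lemma \ref{trap}.
\end{proof}

\subsection{The comparison of nodal solutions}

Let $\alpha>\alpha_0$. Write
\begin{equation}\label{polar}
u=\rho\cos\theta,\qquad u'=-\rho\sin\theta,
\end{equation}
with $\rho>0$, $\theta$ continuous and $\theta(0)=0$. Then $p=\tan\theta$, and
\[
\theta'=\frac{u'^2-uu''}{\rho^2}=\frac{u^2+r^{-m}H}{\rho^2}>0
\quad\text{on }(0,R).
\]
So $\theta$ maps $(0,R)$ onto an interval $(0,\Theta)$. By Lemma \ref{dich},
\begin{equation}\label{count}
\cN(\alpha)\text{ is the number of odd multiples of $\pi/2$ in }(0,\Theta).
\end{equation}
We regard $r$ and
\[
g=\log G=\log(r^2H)
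\]
as functions of $\theta\in(0,\Theta)$. The next lemma is the core of the proof.
In it, letter subscripts denote partial derivatives.

\begin{lemma}\label{key}
There are $C^1$ functions $A$ and $B$ on $\R\times(0,\infty)\times\R$,
independent of $\alpha$, such that
\begin{equation}\label{system}
\frac{dr}{d\theta}=A(\theta,r,g),\qquad \frac{dg}{d\theta}=B(\theta,r,g).
\end{equation}
They satisfy $A_g\le0$ and $B_r\le0$ everywhere.
\end{lemma}

\begin{proof}
\emph{Step 1: the system.} Through \eqref{H} and \eqref{polar}, $G=r^2H$ is a
$C^1$ function of $(\theta,r,\rho)\in\R\times(0,\infty)^2$. For fixed $\theta$
and $r$, it tends to $0$ as $\rho\to0$ and to $\infty$ as $\rho\to\infty$.
Moreover,
\[
\rho\,G_\rho=2G+2r^{m+2}u^2,
\]
which is positive wherever $G>0$. So $G=e^g$ has exactly one solution $\rho$, and
by the implicit function theorem $\rho$ is a $C^1$ function of $(\theta,r,g)$.
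The same is then true of $u$, $u'$ and $H$. In view of \eqref{dH},
\eqref{system} holds with
\[
A=\frac{\rho^2}{u^2+r^{-m}H},\qquad
B=A\Big(\frac2r-\frac{mr^{m-2}u(u'+ru)}{H}\Big).
\]

\emph{Step 2: the signs.} By continuity it suffices to treat $\cos\theta\ne0$.
Fix such a $\theta$, and hence $p=\tan\theta$. By \eqref{ric}, the quantity
$q=1+H/(r^mu^2)>1$ is determined as a function of $(r,g)$ by
\begin{equation}\label{implicit}
g=(m+2)\log r+\frac{mp}{r}-p^2+q+\log(q-1).
\end{equation}
Define $\xi$ by $q\xi=m+2-mp/r$. The formulas for $A$ and $B$ become
\[
A\cos^2\theta=\frac1q,\qquad
B\cos^2\theta=\frac1q\Big(\frac2r+\frac{m(p-r)}{r^2(q-1)}\Big)
=\frac{2-\xi}{r(q-1)} .
\]
Differentiating \eqref{implicit}, we find
\begin{equation}\label{partials}
q_g=\frac{q-1}{q},\qquad rq_r=-\xi(q-1).
\end{equation}
The first formula gives $A_g<0$. The second one, together with
$r(q\xi)_r=m+2-q\xi$, gives
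\[
\big(r(q-1)\big)_r=(q-1)(1-\xi),\qquad qr\xi_r=m+2-q\xi+\xi^2(q-1).
\]
Consequently,
\begin{equation}\label{sos}
\begin{aligned}
-r^2q(q-1)\cos^2\theta\;B_r
&=qr\xi_r+q(2-\xi)(1-\xi)\\
&=m+2-\xi^2+2q(\xi-1)^2\\
&=m+(\xi-2)^2+2(q-1)(\xi-1)^2>0 .
\end{aligned}
\end{equation}
Thus $B_r<0$.
\end{proof}

\begin{remark}
This computation dictates the weight $r^2$. With $g=\log(r^jH)$ and
$q\xi=m+j-mp/r$, the middle line of \eqref{sos} becomes
$m+j-\xi^2+q(\xi-1)(2\xi-j)$. The coefficient of $q$ is nonnegative for all
$\xi$ only when $j=2$.
\end{remark}

From now on, a tilde marks quantities belonging to a second initial value
$\tilde\alpha$.

\begin{proposition}\label{compare}
If $\alpha_0<\alpha<\tilde\alpha$, then $\Theta\le\tilde\Theta$ and
\begin{equation}\label{order}
\tilde r(\theta)<r(\theta),\qquad \tilde g(\theta)>g(\theta)
\qquad\text{for }0<\theta<\Theta .
\end{equation}
In particular, $\cN(\alpha)\le\cN(\tilde\alpha)$.
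\end{proposition}

\begin{proof}
Since $e^g=r^{n+1}u^2(q-1)$ and $\alpha^2=e^{n\kappa}$, \eqref{origin} gives
\[
\frac{r}{\theta}\to\frac1\kappa,\qquad
\frac{e^{g}}{\theta^{n+1}}\to
\Big(\frac{e^\kappa}{\kappa}\Big)^n\Big(1-\frac1\kappa\Big)
\qquad\text{as }\theta\downarrow0.
\]
For $\kappa>1$, the first limit is strictly decreasing in $\kappa$ and the second
is strictly increasing. So $a=r-\tilde r$ and $b=\tilde g-g$ are positive for
small $\theta$. On $(0,\min\{\Theta,\tilde\Theta\})$, subtracting the two systems
gives
\[
\frac{da}{d\theta}=\langle A_r\rangle a-\langle A_g\rangle b,\qquad
\frac{db}{d\theta}=\langle B_g\rangle b-\langle B_r\rangle a .
\]
Here $\langle\cdot\rangle$ is the average over the segment from $(r,g)$ to
$(\tilde r,\tilde g)$, so the coefficients are continuous in $\theta$. While $a$
and $b$ are positive, Lemma \ref{key} gives $da/d\theta\ge\langle A_r\rangle a$
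and $db/d\theta\ge\langle B_g\rangle b$. Hence neither can reach $0$ in this
interval.

Suppose that $\tilde\Theta<\Theta$. Then $\tilde R\le r(\tilde\Theta)<\infty$, so
$\tilde H(\tilde R)=0$ and $\tilde g\to-\infty$ as $\theta\uparrow\tilde\Theta$.
But $\tilde g>g$, and $g$ is continuous at $\tilde\Theta$. This contradiction
shows that $\Theta\le\tilde\Theta$. The last assertion follows from
\eqref{count}.
\end{proof}

\begin{proposition}\label{unique}
For each $k\ge1$, at most one solution of \eqref{ivp} decays and has exactly $k$
zeros.
\end{proposition}

\begin{proof}
Suppose that $\alpha<\tilde\alpha$ give two such solutions. Then
$\alpha>\alpha_0$ by Proposition \ref{ground}, and
$\Theta=\tilde\Theta=(k+\frac12)\pi$ by Lemmas \ref{dich} and \ref{decay}. For
$k\pi<\theta<\Theta$, use $p=\tan\theta\in(0,\infty)$ as the common independent
variable. By Lemma \ref{decay} and \eqref{order}, for large $p$ we have
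\[
p<\tilde r<r<\tfrac43p,\qquad \tilde g>g,\qquad q,\tilde q\in(1,\tfrac43).
\]
At radii larger than $p$ we have $\xi>0$. So by \eqref{partials}, the function
defined by \eqref{implicit} is decreasing in $r$ and increasing in $g$ there. It
follows that $\tilde q>q$ for large $p$.

Let $S(p,r,q)$ be the right-hand side of \eqref{dq}. On the rectangle
$p\le r\le\frac43p$, $1\le q\le\frac43$, with $p$ large,
\[
S_q=2p-\frac mr>0,\qquad S_r=\frac{m(qr-2p)}{r^3}<0 .
\]
Since $dp/dr=q$ along a solution, we conclude that for large $p$
\[
\frac12\frac{d}{dp}\big(\tilde q^2-q^2\big)=S(p,\tilde r,\tilde q)-S(p,r,q)>0 .
\]
Thus $\tilde q^2-q^2$ is eventually positive and increasing. By Lemma
\ref{decay} it tends to $0$, a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

It remains to locate the jumps of $\cN$.

\begin{lemma}\label{jumps}
\begin{itemize}
\item[(i)] $\cN$ is lower semicontinuous, and $\cN(\alpha)\to\infty$ as
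$\alpha\to\infty$.
\item[(ii)] Let $\alpha\ge\alpha_0$, and let $\tilde\alpha>\alpha$ be close
enough to $\alpha$. Then $\cN(\tilde\alpha)=\cN(\alpha)$ if $u$ does not decay,
and $\cN(\tilde\alpha)\le\cN(\alpha)+1$ if $u$ decays.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Simple zeros persist under small changes of $\alpha$, which gives the first
claim. For large $\alpha$, put $\lambda=\sqrt{\log\alpha^2}$ and
$y(t)=u(t/\lambda)/\alpha$. Then $|y|\le1$, because $F(u)\le F(\alpha)$, and
\[
y'(t)=-t^{-m}\int_0^t\tau^m\big(y+\lambda^{-2}f(y)\big)\,d\tau,\qquad y(0)=1 .
\]
By Gronwall's inequality, as $\alpha\to\infty$ the function $y$ converges locally
uniformly to the regular solution of the Bessel equation $J''+\frac mtJ'+J=0$
with $J(0)=1$. Since $J$ changes sign infinitely often, $\cN(\alpha)\to\infty$.

(ii) Fix $s\ge n$ beyond all zeros of $u$. For $\tilde\alpha$ close to $\alpha$,
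$\tilde u$ has exactly $\cN(\alpha)$ zeros in $[0,s]$.

If $u$ does not decay, Lemma \ref{osc} allows us to choose $s$ with $E(s)<0$. For
$\tilde\alpha$ close to $\alpha$ we then have $\tilde E<0$ on $[s,\infty)$, so
$\tilde u$ has no zero there.

If $u$ decays, then $K(r)\to0$, by Lemma \ref{decay} or by the formula for $u_0$.
Choose $s$ with
\[
|u(s)|^3+6L(\alpha)K(s)<1 .
\]
The same inequality holds for $\tilde\alpha$ close to $\alpha$. If $\tilde u$ had
two zeros beyond $s$, it would have a critical point in $(s,\tilde R)$, by Lemma
\ref{dich}. At that point $|\tilde u|<1$ by \eqref{tail}, contrary to
\eqref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Propositions \ref{ground} and \ref{compare}, $\cN$ is nondecreasing and
vanishes exactly on $(0,\alpha_0]$. By Lemma \ref{jumps}(i), for each $k\ge0$ the
set $\{\cN\le k\}$ is a bounded interval $(0,\alpha_k]$. Thus
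$\cN(\alpha_k)\le k$, while $\cN\ge k+1$ to the right of $\alpha_k$. Lemma
\ref{jumps}(ii) now shows that $u_k$ decays and that $\cN(\alpha_k)=k$. Hence the
$\alpha_k$ are strictly increasing, and $\cN=k+1$ on $(\alpha_k,\alpha_{k+1}]$.
They tend to infinity because $\cN$ is finite everywhere.

By Propositions \ref{ground} and \ref{unique}, the $u_k$ are the only decaying
solutions. This proves (i) and the uniqueness in (ii), and Lemma \ref{osc} then
gives (iii) and (iv).

Finally, let $k\ge1$. Lemma \ref{decay} gives \eqref{asym1} and \eqref{asym2}.
Since $H>0$ along $u_k$, we have $p'>1$ wherever $u_k\ne0$. So $p$ increases
strictly from $-\infty$ to $+\infty$ on each $(z_i,z_{i+1})$ and on
$(z_k,\infty)$. Together with \eqref{crit}, this gives the assertions about
critical points and the final decrease of $|u_k|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{asym2}, $u_k(|x|)$ belongs to $H^1(\R^n)$, so it is a bound state with
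$k$ zeros. Conversely, let $u$ be such a bound state, centered at the origin. It
is $C^2$ by elliptic regularity, and it decays by the radial lemma
\cite{Strauss}. Its energy is nonincreasing, is not constant, and has a
nonnegative limit. Hence $F(u(0))=E(0)>0$, and $u(0)\ne0$. So one of $\pm u$
solves \eqref{ivp}, and it equals $u_k$ by Theorem \ref{thm2}(ii).
\end{proof}

\end{document}
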